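# Convolution estimates for singular measures under local transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch and Steinerberger proved an $L^2\times L^2\to L^2$ convolution estimate for three submanifolds of $\mathbb R^n$, assuming transversality at all triples of points. They asked whether transversality at the triples with $x+y=z$ suffices. We prove that it does for all closed connected $C^1$ submanifolds, with a constant depending only on $n$ and the transversality bound $\eta$. For $n\ge4$ the best constant lies between two exponentials of powers of $1/\eta$. Under transversality at all triples we obtain the exact constant $\gamma_0^{-1/2}$ in every dimension, which answers their second question.

## 1. Introduction

Fix integers $d_1,d_2,d_3\ge1$, and put $n=d_1+d_2+d_3$ and $n_i=n-d_i$. Let $\Sigma_i\subset\mathbb R^n$ be an $n_i$-dimensional submanifold, equipped with Hausdorff measure. Let $\omega_i(x)$ be the wedge product of an orthonormal basis of its normal space at $x$. Following [KS], set
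$$\gamma(x,y,z)=|\omega_1(x)\wedge\omega_2(y)\wedge\omega_3(z)|$$
and
$$f_1*f_2(z)=\int_{\Sigma_1\cap(z-\Sigma_2)}\frac{f_1(x)f_2(z-x)}{|\omega_1(x)\wedge\omega_2(z-x)|}\,d\mathcal H^{d_3}(x).\tag{1}$$
Let $\mathbf C=\mathbf C(\Sigma_1,\Sigma_2,\Sigma_3)$ be the best constant in
$$\|f_1*f_2\|_{L^2(\Sigma_3)}\le \mathbf C\,\|f_1\|_{L^2(\Sigma_1)}\|f_2\|_{L^2(\Sigma_2)}.$$
We compare two hypotheses on triples $(x,y,z)\in\Sigma_1\times\Sigma_2\times\Sigma_3$:

- **(G)** $\gamma(x,y,z)\ge\gamma_0>0$ for all triples.
- **(L)** $\gamma(x,y,z)\ge\eta>0$ for the triples with $x+y=z$.

### Previous results

Estimates for bounded pieces, under quantitative smoothness assumptions, are due to Bennett–Carbery–Wright [BCW], Bejenaru–Herr–Tataru [BHT], Bennett–Bez [BB] and Bejenaru–Herr [BH]. On sufficiently small neighbourhoods, Carbery–Hänninen–Valdimarsson [CHV] and Bennett–Bez–Buschenhenke–Cowling–Flock [BBBCF] obtain the linear constant up to a factor $1+\varepsilon$.

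Koch and Steinerberger [KS, Theorem 1] state the global bound $\mathbf C\le\gamma_0^{-3/2}$ for Lipschitz graphs satisfying (G). They ask two questions.

1. Does (L) imply $\mathbf C\le C(\eta)$? They note that this is unknown even for $\eta>1/2$.
2. Does (G) imply $\mathbf C\le C\gamma_0^{-1/2}$?

Kinoshita and Schippa [KiS, §4] answered the second question, with an unspecified absolute constant, for $C^{1,\beta}$ graphs over convex sets in $\mathbb R^3$. I know of no previous answer to the first question. For general nonlinear Brascamp–Lieb data, local hypotheses do not give global bounds. Duncan [D] discusses this and obtains global bounds under an algebraic hypothesis.

### New results

Call a $C^1$ submanifold *complete* if it is connected, has no boundary, and is a closed subset of $\mathbb R^n$. Every entire $C^1$ graph is complete. The constants $c,C>0$ depend only on $n$.

**Theorem A.** Let $\Sigma_1,\Sigma_2,\Sigma_3$ be complete and satisfy (L), with $0<\eta\le1$. Then
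$$\mathbf C\le\exp\big(C\eta^{-\tau}\log(2/\eta)\big),\qquad \tau=\max_i d_in_i .$$

No Lipschitz bound and no modulus of continuity for the normals are assumed. For $n\ge4$, the exponential form of the bound is necessary.

**Theorem B.** Let $n\ge4$. For every sufficiently small $\eta$ there are entire $C^\infty$ graphs, affine outside a compact set, which satisfy (L) and have
$$\mathbf C\ge\exp\big(c\,\eta^{-(n-3)/2}\big).$$

Under (G), by contrast, nothing is lost relative to the linear case.

**Theorem C.** Assume (G) wherever the tangent planes exist. Then $\mathbf C\le\gamma_0^{-1/2}$ in each of the following cases.

- (a) The $\Sigma_i$ are complete $C^1$ submanifolds.
- (b) The $\Sigma_i$ are entire Lipschitz graphs, and $\gamma\neq0$ for every triple of Clarke tangent planes. These are the graphs of the elements of the generalized Jacobians [C].
- (c) $n=3$ and the $\Sigma_i$ are $C^1$ graphs over convex open sets.

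Linear subspaces have $\mathbf C=\gamma^{-1/2}$, so the constant is optimal.

### The qualitative hypotheses

For Lipschitz graphs, transversality almost everywhere is not enough. In $\mathbb R^3$ take
$$\Sigma_1=\{u_1=0\},\qquad \Sigma_2=\{u_2=0\},\qquad \Sigma_3=\{u_1+u_2=a\operatorname{dist}(u_3,\mathbb Z)\},\quad a>0.$$
Then $\gamma=a/\sqrt{2+a^2}$ wherever it is defined. Let $f_1,f_2$ be the restrictions of the indicator of $[-a,a]^2\times[-2R,2R]$. Then $f_1*f_2\ge 2R$ on $[-a,a]^2\times[-R,R]$. Hence $\|f_1*f_2\|_{L^2(\Sigma_3)}\ge c_aR^{3/2}$, whereas $\|f_1\|_2\|f_2\|_2=8aR$. So $\mathbf C=\infty$.

Thus [KS, Theorem 1] and both questions, read literally, need a condition at the corners, such as $C^1$ regularity or (b). Connectedness is also needed: the surfaces $\Sigma_i=\{u_i\in\mathbb Z\cap[-N,N]\}$ have $\gamma=1$, and testing on large cubes gives $\mathbf C\ge cN^{3/2}$.

### Method

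Theorem C uses the double Cauchy–Schwarz argument of [KS]. The reduction to triple intersections, and the mean value argument in case (c), appear in thickened form in [KiS].

Under (L), that argument produces transversality at triples where we have no information. Instead we follow the set of tangent planes of $\Sigma_i$ seen in a shrinking ball. At resolution $c\eta$, this set can decrease only $O(\eta^{-\tau})$ times. We show that the whole range of scales between two decreases costs only a power of $1/\eta$, however long that range is.

Throughout, balls are closed and the functions $f_i$ are nonnegative and Borel. A *chord* of a set is a difference of two of its points.

## 2. Preliminaries and proof of Theorem C

For a point $x$ of a submanifold, $N_x$ is the normal space and $P_x$ is the orthogonal projection onto it. The submanifold will be clear from the context. For $x_i\in\Sigma_i$, the map $v\mapsto(P_{x_i}v)_{i=1}^3$ has norm at most $\sqrt3$ and Jacobian $\gamma(x_1,x_2,x_3)$. Therefore
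$$|v|\le C\gamma(x_1,x_2,x_3)^{-1}\max_i|P_{x_i}v|.\tag{2}$$

We use the following form of Hadamard's global inversion argument.

**Lemma 1.** Let $\Theta:X\to Y$ be a $C^1$ map between $C^1$ submanifolds of Euclidean spaces, such that preimages of compact sets are closed in the ambient space of $X$. Suppose $D\Theta$ has a continuous right inverse of norm at most $L$. Then every $C^1$ path of length $\ell$ in $Y$ lifts, from any point above its initial point, to a path of length at most $L\ell$. If also $\dim X=\dim Y$ and $Y$ is simply connected, then $\Theta$ maps each component of $X$ diffeomorphically onto $Y$.

*Proof.* In coordinates in which $\Theta$ is a projection, lifting by the right inverse is an ODE with continuous right side. Peano's theorem gives local solutions. The speed bound and the closedness assumption extend them to the whole interval. In equal dimensions, $\Theta$ is a local diffeomorphism with path lifting, and hence a covering. ∎

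**Lemma 2.** Let $\Sigma$ be complete of codimension $d$, and let $L\geq 1$. Suppose a $d$-dimensional subspace $E$ satisfies $|e|\le L|P_xe|$ for all $e\in E$ and $x\in\Sigma$. Then $\Sigma$ is the graph of an $L$-Lipschitz $C^1$ map $h:E^\perp\to E$.

*Proof.* If $v+e$ is tangent at $x$, with $v\in E^\perp$ and $e\in E$, then $|e|\le L|P_xe|=L|P_xv|\le L|v|$. Apply Lemma 1 to the projection $\Sigma\to E^\perp$. ∎

For such a graph we write
$$F(v+e)=e-h(v),\qquad \bar p=p-F(p)\in\Sigma.\tag{3}$$
Both $F$ and $p\mapsto\bar p$ are $2L$-Lipschitz, and $\Sigma=\{F=0\}$. The derivative $DF(p)$ is the projection onto $E$ along $T_{\bar p}\Sigma$.

**Proposition 3.** Let each $S_i$ be a countable disjoint union of Borel subsets of $n_i$-dimensional $C^1$ submanifolds, each point carrying the tangent plane of its piece. Suppose that (G) holds and that $S_1,S_2,S_3$ have no common nonzero chord. Then $\mathbf C(S_1,S_2,S_3)\le\gamma_0^{-1/2}$.

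*Proof.* For a submersion $\Phi$ into a Euclidean space, let $\delta(\Phi)$ be Hausdorff measure on $\Phi^{-1}(0)$ divided by the normal Jacobian of $\Phi$. On a product $Y\times Y'$ where each $\Phi(y,\cdot)$ is a submersion, we have $\delta(\Phi)=\int_Y\delta(\Phi(y,\cdot))\,dy$. This is Fubini's theorem in local coordinates that include $y$ and $\Phi$.

The measure in (1) is $\lambda_z=\delta(x+y-z)$ on $S_1\times S_2$. By Cauchy–Schwarz,
$$\|f_1*f_2\|_{L^2(S_3)}^2\le\int_{S_3}\iint f_1(x)^2f_2(y')^2\,d\lambda_z(x,y)\,d\lambda_z(x',y')\,dz.$$
Piece by piece, the right side is an integral against $\delta(\Phi)$, where $\Phi=(x+y-z,\ x'+y'-z)$. We compute it with $(x,y')$ as the outer variable.

The derivative of $\Phi$ in $(x',y,z)$ is $(v_1,v_2,v_3)\mapsto(v_2-v_3,\,v_1-v_3)$. By block triangularity, its Jacobian equals that of $v_3\mapsto(P_yv_3,P_{x'}v_3)$ on $T_zS_3$, which is $\gamma(x',y,z)$. So the right side equals
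$$\int_{S_1\times S_2}f_1(x)^2f_2(y')^2\sum_{z\in S_3\cap(x+S_2)\cap(y'+S_1)}\frac{1}{\gamma(z-y',z-x,z)}\,dx\,dy'.$$
Two points in the sum would differ by a common chord. Hence the sum has at most one term. ∎

*Proof of Theorem C.* Up to a null set, a Lipschitz graph is a union of the kind allowed in Proposition 3, and we read (1) on that union. Applying the proposition to indicators of null sets shows that the choice of union is immaterial. It remains to exclude a common chord $v\ne0$.

(b) Suppose $p_i,p_i+v\in\Sigma_i$. With $F_i$ as in (3), put $\mathcal F(u)=(F_i(p_i+u))_{i=1}^3$. Every element of the generalized Jacobian of $\mathcal F$ is invertible. By Clarke's inverse function theorem [C], $\mathcal F$ is a local homeomorphism with Lipschitz local inverses.

Almost everywhere, $D\mathcal F$ is uniformly bounded and $|\det D\mathcal F|\ge\gamma_0$. So the local inverses have a uniform Lipschitz constant on small balls. Segments therefore lift, and $\mathcal F$ is a covering of $\mathbb R^n$, hence injective. Since $\mathcal F(0)=\mathcal F(v)$, we get $v=0$.

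(a) Fix $y\in\Sigma_2$ and $z\in\Sigma_3$. By (2), Lemma 2 applies to $\Sigma_1$ with $E=T_y\Sigma_2\cap T_z\Sigma_3$. The same holds for the other indices, so (a) reduces to (b).

(c) By the mean value theorem, $v$ is tangent to each $\Sigma_i$ at some point. This contradicts (G).

Finally, for linear subspaces let $B_i$ be the unit ball of the intersection of the two subspaces other than $\Sigma_i$. The functions $f_1=1_{B_2+B_3}$ and $f_2=1_{B_1+B_3}$ give equality throughout the proof of Proposition 3. ∎

## 3. The geometry imposed by local transversality

In Sections 3–5 we assume the hypotheses of Theorem A. We write $a\lesssim b$ for $a\le(2/\eta)^Cb$.

Replace $\Sigma_3$ by $-\Sigma_3$, and let
$$M=\{(x_1,x_2,x_3)\in\Sigma_1\times\Sigma_2\times\Sigma_3:\ x_1+x_2+x_3=0\},$$
with projections $\pi_i:M\to\Sigma_i$. We may assume $M\neq\emptyset$. By (L), $M$ is a closed $n$-dimensional $C^1$ submanifold, possibly disconnected. Distances between triples are measured in the norm $\max_i|x_i|$.

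Fix $L=C/\eta$ with $C$ large. By (2), at every point of $M$ we have $|v|\le L\max_i|P_{x_i}v|$. Moreover, for $k\ne i$ the map
$$T_mM\ni(v_1,v_2,v_3)\longmapsto(v_i,P_{x_i}v_k)\in T_{x_i}\Sigma_i\times N_{x_i}$$
is an isomorphism, and
$$\max_j|v_j|\le L\big(|v_i|+|P_{x_i}v_k|\big).\tag{4}$$
Indeed, if $j$ is the third index, then $P_{x_k}v_k=0$ and $P_{x_j}v_k=-P_{x_j}v_i$, so (2) bounds $v_k$. In particular, Lemma 1 lets us lift paths through $\pi_i$, increasing length by a factor of at most $L$.

A *leaf over* $x\in\Sigma_i$ is a component of $\pi_i^{-1}(x)$. We identify it with its isometric image in $\Sigma_k$, for either $k\ne i$.

**Lemma 4.** Let $\Gamma$ be a leaf over $x\in\Sigma_i$.

1. The map $P_x:\Gamma\to N_x$ is a diffeomorphism with $L$-Lipschitz inverse.
2. If $x'$ is joined to $x$ by a $C^1$ path in $\Sigma_i$ of length at most $r$, then every chord $v$ of $\Gamma$ satisfies $|v|\le L|P_{x'}v|+4L^2r$.
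3. $\Sigma_i$ satisfies the hypothesis of Lemma 2 with constant $L$, for some subspace $E_i$.
4. Each component of $M$ contains exactly one leaf over $x$. For every $m\in M$, the component of $m$ contains a point $m'$ with $\pi_im'=x$ and $|m'-m|\le2L^2|x-\pi_im|$.

*Proof.* Part 1 follows from (4) and Lemma 1.

Let $U$ be an open coordinate ball about $x$ in $\Sigma_i$ on which $\|P_{x'}-P_x\|\le1/(2L)$. By (4) and Lemma 1, the map $(\pi_i,P_x\pi_k)$ sends each component of $\pi_i^{-1}(U)$ diffeomorphically onto $U\times N_x$. Thus the space of leaves is a covering space of $\Sigma_i$. In particular, two lifts of a path that start in the same leaf end in the same leaf.

For part 2, lift the path from both endpoints of the chord. This gives a chord $v'$ of a leaf over $x'$ with $|v-v'|\le2Lr$. By part 1, $|v'|\le L|P_{x'}v'|$, and the claim follows.

For part 3, let $g:N_x\to\Gamma$ be the inverse of $P_x$. Along a sequence $R\to\infty$, the maps $(g(Ru)-g(0))/R$ converge locally uniformly to a Lipschitz map $g_\infty$ with $P_xg_\infty(u)=u$. By part 2, every chord $v$ of its image satisfies $|v|\le L|P_{x'}v|$ for all $x'\in\Sigma_i$. Take $E_i$ to be the range of $Dg_\infty$ at a point of differentiability.

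By Lemma 2, $\Sigma_i$ is now an entire $L$-Lipschitz graph. It is simply connected, so the covering by the space of leaves is trivial. Any two of its points are joined by a path of length at most $2L$ times their distance. These two facts give part 4. ∎

Consequently, a ball of radius $t$ centred on $\Sigma_i$ meets $\Sigma_i$ in measure comparable to $t^{n_i}$, in the sense of $\lesssim$. The same holds for leaves over $\Sigma_i$, with exponent $d_i$.

Let $F_i$ be as in (3), and put $P^i(p)=P_{\bar p}$ for $p\in\mathbb R^n$. Fix $\delta=c\eta$ so small that $\delta\le1/(8L)$ and that changing three normal projections by at most $2\delta$ changes $\gamma$ by at most $\eta/2$.

## 4. Approximate intersections with a leaf

The next lemma is a coarse version of the openness and bounded multiplicity of maps of bounded length distortion [MV]. Its proof uses the Caccioppoli argument familiar from quasiregular mappings.

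**Lemma 5.** Let $1\le d\le n$, $1\le\beta\lesssim1$ and $r,R>0$. Let $H:\mathbb R^d\to\mathbb R^d$ be $C^1$ and $\beta$-Lipschitz. Suppose that
$$\int\zeta\le\beta\int\zeta\det DH+r\int|\nabla\zeta|\tag{5}$$
for all Lipschitz $\zeta\ge0$ supported in $B(0,8R)$. Then there is a set $Z$ with $\#Z\lesssim1$ such that
$$\operatorname{dist}(u,Z)\lesssim r+|H(u)|\qquad\text{for }|u|\le R.$$

*Proof.* Put $s=2(d+1)\beta r$ and $\langle w\rangle=(s^2+|w|^2)^{1/2}$. If $R\le s$, take $Z=\{0\}$. So assume $R>s$.

Let $\chi\ge0$ be Lipschitz and supported in $B(0,8R)$. Let $V$ be a smooth vector field near $H(\operatorname{supp}\chi)$. Suppose that $\phi=\operatorname{div}V$ satisfies $\phi>0$ and $|\nabla\phi|\le(d+1)\phi/s$ on that set. The Piola identity gives
$$\int\chi\,\phi(H)\det DH=-\int\nabla\chi\cdot\operatorname{adj}(DH)V(H).$$
Insert $\zeta=\chi\phi(H)$ in (5). The term containing $\nabla\phi$ is at most $\frac12\int\zeta$, so
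$$\int\chi\,\phi(H)\lesssim\int|\nabla\chi|\,\big(|V(H)|+r\phi(H)\big).\tag{6}$$
Suppose in addition that $|V|$ and $r\phi$ are at most $\phi^{1-1/\alpha}$ on that set, where $1\le\alpha\le d+1$. Taking $\chi=\theta^\alpha$ and using Hölder's inequality, we obtain
$$\int\theta^\alpha\phi(H)\lesssim\int|\nabla\theta|^\alpha.\tag{7}$$

*The set $\{|H|\le s\}$ is small.* For smooth $\phi$ on $\mathbb R^d$, the field $V(w)=w\int_0^1\phi(tw)t^{d-1}dt$ has divergence $\phi$. If $d\ge2$, take $\phi=\langle w\rangle^{1-d}$. Then $|V|\le\langle w\rangle^{2-d}$, and (7) with $\alpha=d-1$ gives
$$\int_{B(0,4R)}\langle H\rangle^{1-d}\lesssim R.$$
This bound is trivial for $d=1$. Next take $\phi=s\langle w\rangle^{-d-1}$, for which $|V|+r\phi\le C\langle w\rangle^{1-d}$. Then (6) gives
$$\int_{B(0,3R)}s\langle H\rangle^{-d-1}\lesssim1.$$
Let $Z_0$ be a maximal $s$-separated subset of $\{|H|\le s\}\cap B(0,2R)$. The ball of radius $s/3$ about each of its points contributes $\gtrsim1$ to the last integral. Hence $\#Z_0\lesssim1$. Put $Z=Z_0\cup\{0\}$.

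*The distance to this set.* Let $|u|\le R$ and
$$\varrho=\min\big(R,\operatorname{dist}(u,\{|H|\le s\})\big).$$
Then $\operatorname{dist}(u,Z)\le\varrho+s$, so it suffices to show $\varrho\lesssim|H(u)|$. We may assume $\varrho>2|H(u)|$.

On $B(u,\varrho)$ we have $|H|\ge s$. Apply (7) with $\phi=|w|^{-d-1}$, $V=-w|w|^{-d-1}$ and $\alpha=d+1$, using a cutoff supported in this ball. We get
$$\int_{B(u,\varrho/2)}|H|^{-d-1}\lesssim\varrho^{-1}.$$
On $B(u,|H(u)|)$ we have $|H|\le2\beta|H(u)|$. So the left side is $\gtrsim|H(u)|^{-1}$, as required. ∎

The main geometric step says the following. If all tangent planes from a large part of $\Sigma_i$ already occur, approximately, within distance $r$ of $x$, then a leaf over $x$ meets any reflected translate of that part in boundedly many clusters of size about $r$.

**Lemma 6.** Let $\Gamma\subset\Sigma_k$ be a leaf over $x\in\Sigma_i$. Let $p_0\in\Gamma$, $w\in\mathbb R^n$ and $r,R>0$. Suppose that for every $p\in B(w-p_0,10LR)$ there is $q\in B(x,r)$ with $\|P^i(p)-P^i(q)\|\le\delta$. Then there is $Z\subset\mathbb R^n$ with $\#Z\lesssim1$ such that
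$$\operatorname{dist}(p,Z)\lesssim r+\operatorname{dist}(w-p,\Sigma_i)\qquad\text{for all }p\in\Gamma\cap B(p_0,R).$$

*Proof.* Write $d=d_i$, $F=F_i$ and $E=E_i\cong\mathbb R^d$. Using Lemma 4(1), parametrize $w-\Gamma$ by a $C^1$ map $g$ on $\mathbb R^d\cong N_x$ with
$$g(0)=w-p_0,\qquad P_x(g(u)-g(0))=u.$$
Then $|u-u'|\le|g(u)-g(u')|\le L|u-u'|$. The map $DF(x)\circ g$ is affine and invertible. Orient $\mathbb R^d$ so that it has degree $1$.

*Step 1: constant coefficients.* We claim that there are $b\gtrsim1$ and $0<t\lesssim r$ such that
$$\int_Q\det\big(DF(p)\,Dg(u)\big)\,du\ge2b|Q|\tag{8}$$
for every cube $Q$ of side $t$ and every $p\in B(g(0),10LR)$.

Given $p$, take $q$ from the hypothesis. Join $T_x\Sigma_i$ to $\ker DF(q)$ through the planes $\ker DF(x+\sigma(q-x))$, $0\le\sigma\le1$. Continue to $\ker DF(p)$ through planes within $\delta$ of $\ker DF(q)$.

Let $T$ be any plane on this path. Its normal projection $P_T$ is within $\delta$ of some $P_{x'}$, where $x'$ is joined to $x$ by a path in $\Sigma_i$ of length at most $2Lr$. By Lemma 4(3), $T$ is complementary to $E$. The projection $A_T$ onto $E$ along $T$ depends continuously on $T$, and $|A_Tv|\ge|P_Tv|$. Lemma 4(2) now gives
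$$|u-u'|\le2L\,|A_Tg(u)-A_Tg(u')|+\kappa,\qquad\kappa=16L^3r.\tag{9}$$
So the maps $A_T\circ g$ form a proper homotopy. Hence $G=DF(p)\circ g$ has degree $1$, and in particular it is onto.

Let $t\ge8\kappa$, and let $Q'$ be the cube concentric with $Q$ of side $t-2\kappa$. By (9), the set $U=G^{-1}(G(Q'))$ satisfies $Q'\subset U\subset Q$. By (9) and surjectivity, $G(Q')$ contains the ball of radius $t/(8L)$ about the image of the centre. The degree formula gives $\int_U\det DG=|G(Q')|$. Therefore
$$\int_Q\det DG\ge c(t/L)^d-CL^{2d}\kappa t^{d-1}.$$
Taking $t=CL^{3d}\kappa$ with $C$ large proves (8).

*Step 2: variable coefficients.* Put $H=F\circ g$. We use an averaging argument of div–curl type. Let $N\lesssim1$ be a large integer, to be chosen below, and set $s=Nt$ and $\ell=N^2t$. If $R<\sqrt d\,\ell$, the lemma holds with $Z=\{p_0\}$. So assume $R\ge\sqrt d\,\ell$, and let $Q$ be a cube of side $\ell$ centred in $B(0,8R)$.

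For $|\xi|\le s$, put $H_\xi(u)=F(g(u)+\xi)$. These maps have Lipschitz constants $\lesssim1$, and $|H_\xi-H|\lesssim s$. Replacing one component at a time and applying Stokes' theorem gives
$$\Big|\int_Q\det DH-\int_Q\det DH_\xi\Big|\lesssim s\ell^{d-1}=|Q|/N.$$
Average in $\xi$ against a smooth probability density $\varphi$ supported in $B(0,s)$, with $\int|\nabla\varphi|\le C/s$. The average of $\det DH_\xi(u)$ is
$$\int\varphi(p-g(u))\det\big(DF(p)\,Dg(u)\big)\,dp.$$

Divide $Q$ into cubes of side $t$. On a cube with centre $u_0$, replace $\varphi(p-g(u))$ by $\varphi(p-g(u_0))$. This changes the last expression by $\lesssim t/s=1/N$. All points $p$ now involved lie in $B(g(0),10LR)$, so (8) applies. Choosing $N$ large enough, we conclude that
$$\int_Q\det DH\ge b|Q|.$$

Let $\zeta\ge0$ be Lipschitz and supported in $B(0,8R)$. Let $\tilde\zeta(u)$ be its average over the cube of side $\ell$ centred at $u$. By Fubini's theorem, $\int\tilde\zeta\det DH\ge b\int\zeta$. Also $\|\zeta-\tilde\zeta\|_1\le C\ell\|\nabla\zeta\|_1$. Thus (5) holds with some $\beta\lesssim1$ and with $r$ replaced by a number $\lesssim r$.

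Apply Lemma 5, and map the resulting set to $\Gamma$ by $u\mapsto w-g(u)$. Since $|F|\le2L\operatorname{dist}(\cdot,\Sigma_i)$, the lemma follows. ∎

## 5. Proof of Theorem A

Let $\mu$ be the measure on $M$ obtained by integrating the fibre measures of (1) over $\Sigma_3$. By duality, we must bound $\int_Mf_1(x_1)f_2(x_2)f_3(x_3)\,d\mu$.

### 5.1. Colours and ranks

Partition the set of orthogonal projections of rank $d_i$ into at most $C\eta^{-d_in_i}$ classes of diameter at most $\delta$. The *$i$-colour* of $p\in\mathbb R^n$ is the class of $P^i(p)$.

For $m=(x_1,x_2,x_3)\in M$ and $\rho>0$, define the *box* $\mathbf B(m,\rho)=\prod_iB(x_i,\rho)$. Put $\Lambda=100L^3$, and let $\mathcal P_i$ be the set of $i$-colours occurring in $B(x_i,\Lambda\rho)$. The *rank* of the box is $\sum_i\#\mathcal P_i$. It is at most an integer $k_0\le C\eta^{-\tau}$.

Let $\sigma_k$ be the least constant such that
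$$\int_{M_0\cap\mathbf B}f_1f_2f_3\,d\mu\le\sigma_k\prod_i\|f_i\|_2$$
for every component $M_0$ of $M$ and every box $\mathbf B$ of rank at most $k$. Let $\nu_k$ be the supremum of the number of components of $M$ meeting such a box. Set $\sigma_0=\nu_0=0$. We shall prove
$$\sigma_k\lesssim1+\sigma_{k-1},\qquad\nu_k\lesssim1+\nu_{k-1}.\tag{10}$$
Letting $\rho\to\infty$ then gives $\mathbf C\le\nu_{k_0}\sigma_{k_0}\le(2/\eta)^{Ck_0}$, which is Theorem A.

Fix a box $\mathbf B=\mathbf B(m,\rho)$ of rank at most $k$. Define
$$r_i(p)=\max_{\mathfrak c\in\mathcal P_i}\operatorname{dist}\big(p,\{\text{points of $i$-colour }\mathfrak c\}\big).$$
This function is $1$-Lipschitz, and it is at most $2\Lambda\rho$ on $B(x_i,\rho)$. The ball $B(p,r)$ contains all colours of $\mathcal P_i$ if $r>r_i(p)$, and it misses one if $r<r_i(p)$.

Call $\mathbf B$ *flat* if some $m'=(x_1',x_2',x_3')\in M\cap\mathbf B$ has $r_i(x_i')=0$ for all $i$.

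### 5.2. Flat boxes

Suppose $\mathbf B$ is flat. By continuity of $P^i$, all its values on $B(x_i,\Lambda\rho)$ are within $\delta$ of $P_{x_i'}$, and hence within $2\delta$ of $P_{x_i}$. We claim that every chord $v$ of $\Sigma_i\cap B(x_i,\Lambda\rho)$ satisfies
$$|P_{x_i}v|\le4\delta|v|\le|v|/(2L).\tag{11}$$

Let the endpoints be $p$ and $p+v$. Put $a(t)=\overline{p+tv}$ and $S=\max_{[0,1]}|a'|$. Then $|P_{x_i}a'|\le2\delta S$, and integration gives $|P_{x_i}v|\le2\delta S$. Since $a'-v\in E_i$, Lemma 4(3) gives $|a'-v|\le4L\delta S\le S/2$. So $S\le2|v|$, which proves (11).

Recall that $|v|\le L\max_i|P_{x_i}v|$. Hence the sets $\Sigma_i\cap B(x_i,\rho)$ have no common nonzero chord. They satisfy (G) with $\gamma_0=\eta/2$. Proposition 3 gives
$$\int_{M\cap\mathbf B}f_1f_2f_3\,d\mu\le(2/\eta)^{1/2}\prod_i\|f_i\|_2.$$

Only one component of $M$ meets $\mathbf B$. To see this, let $M'$ be such a component. By Lemma 4(4), its leaf $\Gamma\subset\Sigma_3$ over $x_1$ meets $B(x_3,3L^2\rho)$. By Lemma 4(1), $\Gamma$ contains a point $x_3+v$ with $P_{x_1}v=0$ and $|v|\le6L^3\rho$. Then $x_2-v\in\Sigma_2$, so (11) holds for $i=2,3$. It follows that $v=0$, and so $m\in M'$.

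### 5.3. A packing lemma

From now on $\mathbf B$ is not flat. Put $\ell_z=\varepsilon r_3(z)$, where $\varepsilon\gtrsim1$ satisfies $\varepsilon\le\Lambda^{-2}$ and will be fixed in Lemma 7. For $z\in B(x_3,\rho)$ we have $\ell_z\le2\rho/\Lambda$. We shall use the following observation.

> **Rank drop.** Suppose $z\in B(x_3,\rho)$, $\ell_z>0$, $m'\in M\cap\mathbf B(m,6L^2\rho)$ and $|x_3'-z|\le\ell_z$. Then $\mathbf B(m',\ell_z)$ has rank at most $k-1$.

Indeed, $B(x_i',\Lambda\ell_z)\subset B(x_i,\Lambda\rho)$ for each $i$, and $\Lambda\ell_z<(1-\varepsilon)r_3(z)\le r_3(x_3')$.

A *Whitney family* is a finite set $\mathcal Z\subset\Sigma_3\cap B(x_3,\rho)$ on which $r_3>0$ and for which the balls $B(z,\ell_z/5)$ are disjoint. Since $z\mapsto\ell_z$ is $\varepsilon$-Lipschitz, the balls $B(z,2\ell_z)$ then have overlap at most $C$. By Vitali's covering lemma, every compact subset of $\Sigma_3\cap B(x_3,\rho)$ on which $r_3>0$ contains a Whitney family whose balls $B(z,\ell_z)$ cover it.

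**Lemma 7.** Let $\{i,j\}=\{1,2\}$, let $\Gamma\subset\Sigma_3$ be a leaf over $x\in\Sigma_i$, and let $y\in B(x_j,7L^2\rho)$. In any Whitney family, the number of points $z$ satisfying
$$r_i(x)\le2r_3(z),\qquad\operatorname{dist}(z,\Gamma)\le3L^2\ell_z,\qquad\operatorname{dist}(-y-z,\Sigma_i)\le2\ell_z\tag{12}$$
is $\lesssim1$.

*Proof.* Let $\mathcal Z'$ be the set of these points, assumed nonempty. Put $r=3\min_{\mathcal Z'}r_3$. Then $r>r_i(x)$, so $B(x,r)$ contains every colour of $\mathcal P_i$.

For $z\in\mathcal Z'$ choose $p_z\in\Gamma$ with $|p_z-z|\le3L^2\ell_z\le\rho$. Let $p_0$ be one of these points, and take $w=-y$ and $R=4\rho$. Then $B(w-p_0,10LR)\subset B(x_i,\Lambda\rho)$, so Lemma 6 applies. It gives a set $Z$ with $\#Z\lesssim1$ and
$$\operatorname{dist}(z,Z)\le K(\varepsilon r_3(z)+r)\qquad(z\in\mathcal Z').$$
Here $1\le K\lesssim1$ depends only on $n$ and $\eta$, and not on $\varepsilon$. Fix $\varepsilon=\min(\Lambda^{-2},1/(4K))$.

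Group the points of $\mathcal Z'$ according to a nearest point of $Z$. In one group, let $z'$ minimize $r_3$. Every $z$ in that group satisfies
$$|z-z'|\le2K\varepsilon r_3(z)+6Kr_3(z')\le\tfrac12\big(r_3(z')+|z-z'|\big)+6Kr_3(z').$$
So the group lies in $B(z',13Kr_3(z'))$. It is $\varepsilon r_3(z')/5$-separated, so it has at most $(CK/\varepsilon)^n\lesssim1$ elements. ∎

For a component $M_0$ of $M$, the set $M_0\cap\mathbf B$ is the union of the three compact sets
$$W_i=\{m'\in M_0\cap\mathbf B:\ r_i(x_i')=\max_jr_j(x_j')\}.$$
Since $\mathbf B$ is not flat, $r_i>0$ on $\pi_iW_i$. The rank drop and Lemma 7 hold under any permutation of the indices. Below, $\mu$ enters only through the definition of $\sigma_{k-1}$. So an argument for $W_3$ applies equally to $W_1$ and $W_2$.

### 5.4. The bound for one component

Choose a Whitney family $\mathcal Z\subset\pi_3W_3$ whose balls cover $\pi_3W_3$. For $z\in\mathcal Z$, let $\mathcal M_z$ be a maximal $\ell_z$-separated subset of $\{m'\in W_3:|x_3'-z|\le\ell_z\}$. The boxes $\mathbf B(m',\ell_z)$, with $z\in\mathcal Z$ and $m'\in\mathcal M_z$, cover $W_3$ and have rank at most $k-1$.

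Fix $z$ and $i\in\{1,2\}$. The balls $B(x_i',\ell_z)$, $m'\in\mathcal M_z$, have overlap at most $C$. Indeed, if two of them meet, the relation $x_1'+x_2'+x_3'=0$ forces the corresponding triples to be within $4\ell_z$ of each other. Let $X_{i,z}$ be the intersection of their union with $\Sigma_i$.

Apply the definition of $\sigma_{k-1}$ in each box, and then Cauchy–Schwarz twice:
$$\begin{aligned}\int_{W_3}f_1f_2f_3\,d\mu&\le C\sigma_{k-1}\sum_{z\in\mathcal Z}\|f_1\|_{L^2(X_{1,z})}\|f_2\|_{L^2(X_{2,z})}\|f_3\|_{L^2(\Sigma_3\cap B(z,2\ell_z))}\\&\le C\sigma_{k-1}\|f_3\|_2\Big(\iint f_1(x)^2f_2(y)^2\sum_{z\in\mathcal Z}1_{X_{1,z}}(x)1_{X_{2,z}}(y)\,dx\,dy\Big)^{1/2}.\end{aligned}$$

Fix $x$ and $y$, and let $\Gamma\subset\Sigma_3$ be the unique leaf of $M_0$ over $x$. Suppose $z$ contributes to the inner sum. There is $m'\in\mathcal M_z$ with $|x-x_1'|\le\ell_z$, so
$$r_1(x)\le r_1(x_1')+\ell_z\le r_3(x_3')+\ell_z\le2r_3(z).$$
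Lemma 4(4), applied to $m'$, gives $\operatorname{dist}(z,\Gamma)\le3L^2\ell_z$. Since $y\in X_{2,z}$, we also have $y\in B(x_2,2\rho)$ and $\operatorname{dist}(-y-z,\Sigma_1)\le2\ell_z$.

Thus (12) holds with $i=1$, and Lemma 7 shows that the inner sum is $\lesssim1$. Together with §5.2, this proves the first inequality in (10).

### 5.5. The number of components

Let $M_0$ be the component containing $m$. By Lemma 4, its leaf over each point of $\Sigma_2\cap B(x_2,\rho/(4L^2))$ meets $\mathbf B(m,\rho/2)$, and so has measure $\gtrsim\rho^{d_2}$ in $\mathbf B$. The coarea formula gives $\mathcal H^n(M_0\cap\mathbf B)\gtrsim\rho^n$. After relabelling, we may assume $\mathcal H^n(W_3)\gtrsim\rho^n$.

By (4), the Jacobian of $\pi_2$ is $\gtrsim1$. So the coarea formula gives a point $x\in\Sigma_2$ for which the compact set $A=\pi_3(W_3\cap\pi_2^{-1}(x))$ has $\mathcal H^{d_2}(A)\gtrsim\rho^{d_2}$. The set $A$ lies in one leaf over $x$, and $r_3\ge r_2(x)$ on $A$. Choose a Whitney family $\mathcal Z\subset A$ whose balls cover $A$. Then
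$$\sum_{z\in\mathcal Z}\ell_z^{d_2}\gtrsim\rho^{d_2}.$$

Define
$$Y_z=\{y\in\Sigma_1\cap B(x_1,7L^2\rho):\ \operatorname{dist}(-y-z,\Sigma_2)\le\ell_z\}.$$
By Lemma 7 with $i=2$, these sets have overlap $\lesssim1$. Hence $\sum_z\mathcal H^{n_1}(Y_z)\lesssim\rho^{n_1}$. Since $n_1=d_2+d_3$, some $z\in\mathcal Z$ satisfies
$$\mathcal H^{n_1}(Y_z)\lesssim\rho^{d_3}\ell_z^{d_2}.\tag{13}$$

Fix this $z$. Let $\Phi=\pi_3^{-1}(z)\cap\mathbf B(m,6L^2\rho)$, where the fibre is taken in all of $M$. Let $\mathcal M$ be a maximal $\ell_z$-separated subset of $\Phi$. The sets $\Sigma_1\cap B(x_1',\ell_z/3)$, $m'\in\mathcal M$, are disjoint subsets of $Y_z$, each of measure $\gtrsim\ell_z^{n_1}$. By (13),
$$\#\mathcal M\lesssim(\rho/\ell_z)^{d_3}.$$
The boxes $\mathbf B(m',\ell_z)$, $m'\in\mathcal M$, cover $\Phi$ and have rank at most $k-1$. So each of them meets at most $\nu_{k-1}$ components.

Now let $M'$ be any component meeting $\mathbf B$. By Lemma 4(4), its leaf over $z$ meets $\mathbf B(m,5L^2\rho)$. That leaf has measure $\gtrsim\rho^{d_3}$ in $\Phi$, and measure $\lesssim\ell_z^{d_3}$ in each small box. So $M'$ meets $\gtrsim(\rho/\ell_z)^{d_3}$ of the small boxes.

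Double counting shows that $\lesssim\nu_{k-1}$ components meet $\mathbf B$. Together with §5.2, this proves the second inequality in (10), and hence Theorem A. ∎

## 6. Proof of Theorem B

The form $a_1b_0c_0+a_0b_1c_0+a_0b_0c_1$, known as the W tensor, has norm $2/\sqrt3>1$ on $\ell^2\times\ell^2\times\ell^2$. We embed a high tensor power of it in the convolution form, using a different direction at each scale.

**Directions.** Write $\mathbb R^n=E_1\oplus E_2\oplus E_3$, where the $E_i$ are coordinate subspaces of dimensions $d_i$, with orthogonal projections $\Pi_i$. Let $\varepsilon>0$ be small. The set $\{v:|\Pi_iv|^2=1/3\text{ for all }i\}$ is a manifold of dimension $n-3\ge1$. In a fixed small cap of it, choose $v_1,\dots,v_J$ such that
$$\Pi_iv_k\cdot\Pi_iv_l\ge0,\qquad|v_k-v_l|^2\ge216\varepsilon\ \ (k\ne l),\qquad J\ge\max\big(2,c\varepsilon^{-(n-3)/2}\big).$$

**One scale.** Since $\int_0^1(1+\varepsilon(s-\frac25))\,ds>1$, there are $\theta\in(0,\frac12)$ and a smooth function $\psi$ with
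$$\psi=0\text{ on }(-\infty,\theta],\qquad\psi=1\text{ on }[1-\theta,\infty),\qquad0\le\psi'(s)\le1+\varepsilon(s-\tfrac25)\text{ on }[0,1].$$
It satisfies
$$s_1+s_2+s_3\le\tfrac{11}{10}\quad\Longrightarrow\quad\sum_i\psi'(s_i)\le3-\tfrac{\varepsilon}{10}.\tag{14}$$
This is immediate if all $s_i\in[0,1]$. Otherwise one term vanishes and the sum is at most $2+2\varepsilon$.

Choose $R$ large and a smooth cutoff $0\le\chi\le1$, supported in $B(0,R)$ and equal to $1$ on $B(0,2)$, with $|\nabla\chi|\le\varepsilon^2$. Put
$$\Psi_k(u)=\chi(u)\,\psi(v_k\cdot u)\,v_k.$$
Then $\Psi_k=0$ on $B(0,\theta)$, and $\Psi_k=v_k$ on $B(v_k,\theta)$.

**The surfaces.** Fix $0<\lambda<\theta/(20R)$. Let $A_0=\{0\}$, and define
$$A_k=\Big\{\sum_{l=1}^ke_l\lambda^lv_l:\ e_l\in\{0,1\}\Big\},\qquad\Psi(u)=\sum_{k=1}^J\sum_{a\in A_{k-1}}\lambda^k\,\Psi_k\Big(\frac{u-a}{\lambda^k}\Big).$$
By induction on $k$, the sum of the first $k$ levels equals $a$ on $B(a,\theta\lambda^k)$ for each $a\in A_k$. In particular these balls are disjoint. The terms of level $k+1$ are supported in their interiors.

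So wherever $D\Psi(u)\ne0$, it is the derivative of a single term, of some level $k$ and centre $a\in A_{k-1}$ with $|u-a|\le R\lambda^k$. At such a point,
$$D\Psi(u)=t\,v_k\otimes v_k+O(\varepsilon^2),\qquad0\le t\le\psi'\big(\lambda^{-k}v_k\cdot(u-a)\big)\le1+\varepsilon.\tag{15}$$

Define
$$\Sigma_i=\{u:\ \Pi_i(u-\Psi(u))=0\}.$$
By (15), $\|\Pi_iD\Psi\,\Pi_i\|\le1/2$. The contraction principle and the implicit function theorem show that $\Sigma_i$ is an entire smooth graph over $E_i^\perp$. It coincides with $E_i^\perp$ outside a compact set.

Put $b_k=\sum_{l=1}^k\lambda^lv_l$ and $b=b_J$. Our triple of surfaces is $(\Sigma_1,\Sigma_2,b-\Sigma_3)$.

**Verification of (L).** Let $x_i\in\Sigma_i$ satisfy $x_1+x_2+x_3=b$. Let $t_i$ and $w_i=v_{k_i}$ be given by (15) at $x_i$. If $D\Psi(x_i)=0$ for some $i$, take $t_i=0$ there, and choose the free levels so that $k_1,k_2,k_3$ are not all equal.

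The defining maps of the surfaces have uniformly bounded derivatives. Hence $\gamma\ge c|\Delta|$, where, by Sylvester's determinant identity,
$$\Delta=\det\Big(I-\sum_i\Pi_iD\Psi(x_i)\Big)=\det(I_3-G)+O(\varepsilon^2),\qquad G_{ij}=t_i\,\Pi_iw_i\cdot\Pi_iw_j.$$

*Case 1: the levels are not all equal.* Some $w_j$ has squared distance at least $54\varepsilon$ from $\sum_i\Pi_iw_i$. So $|\Pi_i(w_j-w_i)|^2\ge18\varepsilon$ for some $i$, which means $\Pi_iw_i\cdot\Pi_iw_j\le\frac13-9\varepsilon$. All nine inner products lie in $[0,\frac13]$. Hence
$$\|G\|_{HS}^2\le(1+\varepsilon)^2(1-3\varepsilon)\le1-\varepsilon.$$
By Schur's inequality, the largest eigenvalue of $G$ has modulus at most $1-\varepsilon/2$, and the other two have modulus at most $2^{-1/2}$. Thus $|\det(I_3-G)|\ge c\varepsilon$.

*Case 2: all levels equal $k$.* Let $a_i\in A_{k-1}$ be the centres. The vector $a_1+a_2+a_3-b_{k-1}$ has length at most $(3R+2)\lambda^k<\lambda^{k-1}/2$. It has the form $\sum_{l<k}j_l\lambda^lv_l$ with integers $|j_l|\le2$. If some $j_l$ were nonzero, its length would be at least $\lambda^{k-1}/2$. So it vanishes.

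The numbers $s_i=\lambda^{-k}v_k\cdot(x_i-a_i)$ therefore satisfy
$$\sum_is_i=\lambda^{-k}v_k\cdot(b-b_{k-1})\le\tfrac{11}{10}.$$
By (14), $\det(I_3-G)=1-\frac13\sum_it_i\ge\varepsilon/30$.

In both cases $\gamma\ge c\varepsilon$. So (L) holds if we take $\varepsilon=C\eta$.

**The lower bound.** Near each $a\in A_J$, the surface $\Sigma_i$ coincides with $a+E_i^\perp$. Let $g_i$ be the $L^2$-normalized indicator of $E_i^\perp\cap[-\sigma,\sigma]^n$, with $\sigma$ sufficiently small. For the three coordinate subspaces $E_i^\perp$, the trilinear convolution form of $(g_1,g_2,g_3)$ equals $1$.

Put $q_0=\sqrt{2/3}$ and $q_1=\sqrt{1/3}$. For $a=\sum_l e_l\lambda^lv_l\in A_J$, let $q(a)=\prod_lq_{e_l}$. The functions
$$f_i=\sum_{a\in A_J}q(a)\,g_i(\cdot-a)$$
have norm $1$ in $L^2(\Sigma_i)$.

There are $3^J$ triples $(a_1,a_2,a_3)\in A_J^3$ with exactly one digit $1$ in each position. Each has sum $b$ and weight $(q_0^2q_1)^J$. All other contributions are nonnegative, so
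$$\mathbf C(\Sigma_1,\Sigma_2,b-\Sigma_3)\ge\int_{\Sigma_3}(f_1*f_2)(b-z)\,f_3(z)\,dz\ge(3q_0^2q_1)^J=\Big(\frac2{\sqrt3}\Big)^J.$$
Since $J\ge c\eta^{-(n-3)/2}$, Theorem B follows. ∎

Theorems A and B show that, for $n\ge4$, the best constant $C(\eta)$ under (L) satisfies $\log\log C(\eta)\asymp\log(1/\eta)$ as $\eta\to0$. They do not determine the exact power of $1/\eta$ in the exponent, or whether a polynomial bound holds when $n=3$.
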